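\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\vecz}{{\boldsymbol{z}}}
\newcommand{\Rtri}{R^{\mathcal{G}}}
\newcommand{\Qtr}{Q^{\mathrm{tr}}}

\title{$D_4$ triality invariants and plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sakai's theorem, which identifies $D_4$ triality
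invariants with joint covariants of a binary quadratic and a binary cubic.
We show that both rings are the ring of translation invariants of an affine
plane cubic. The proof rests on a single normal form, whose coefficients
describe the cusp condition exactly.
\end{abstract}

\noindent
2020 Mathematics Subject Classification: 11F11, 13A50, 17B22

\section{Introduction}

Since the work of Igusa \cite{Igusa}, a number of rings of automorphic forms
have been described by means of binary forms. Write $V_n$ for the
$\SL_2(\bbC)$-module of binary forms of degree $n$. Sakai found that the joint
covariants of $V_4\oplus V_6$ account for all Weyl invariant $E_8$ weak Jacobi
forms \cite{SakaiE8}, and then obtained a counterpart for $V_2\oplus V_3$
\cite{Sakai}. The purpose of this paper is to give a simpler proof of the
latter result:

\begin{thm}[Sakai; Theorem~\ref{thm:iso} below]\label{thm:main}
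There is an isomorphism
\[
\bbC[V_2\oplus V_3\oplus\bbC^2]^{\SL_2(\bbC)}\ \cong\ \Rtri_{*,*}
\]
onto the ring $\Rtri_{*,*}$ of $D_4$ triality invariants. It sends a covariant
of order $\omega$ and of degrees $d_a,d_b$ in the two forms to an invariant of
degree $m=2d_a+3d_b-\omega$ and weight $k=3m+2\omega$.
\end{thm}

A $D_4$ triality invariant is a $W(D_4)$-invariant polynomial in
$z_1,\dots,z_4$ whose coefficients are modular forms of level two. It is
subject to two further requirements. It must be fixed by the group $S_3$, which
acts at once as $\SL_2(\bbZ)/\Gamma(2)$ and as $W(F_4)/W(D_4)$. It must also
remain finite when $q\to0$ and $z_4\to\infty$ with $q^{1/2}z_4$ fixed. Both
requirements come from the $\mathcal N=2$ $\mathrm{SU}(2)$ gauge theory with
four flavors \cite{SW}, where they express duality and the decoupling of a heavy
flavor. See \cite{BLT,DM} for recent uses of this symmetry.

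The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one, which follows the theory of Jacobi forms. It shows that the invariants of
a fixed degree form a free module over $\bbC[E_4,E_6]$, determines the rank, and
deduces the structure of the ring with $\Delta$ inverted. It then computes two
Weierstrass forms of the Seiberg--Witten curve, inverts both sets of formulas,
and finds the leading Fourier coefficients and their Jacobians. These are used
to remove the powers of $\Delta$ by induction. The outcome is a description of
$\Rtri_{*,*}$ as an intersection of two polynomial rings, which is finally
matched with the ring of semiinvariants.

Our proof needs none of these steps. A semiinvariant of a quadratic $f$ and a
cubic $g$ is the same thing as a translation invariant of the plane cubic
$4x^3-f(u)x-g(u)$. Choose a simple point at infinity of this cubic. In adapted
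linear coordinates, and up to a constant factor, the cubic then has exactly one
translate of the form
\begin{equation}\label{eq:intro}
XY^2-t^2X^3-\gamma_1X^2-\gamma_2X-\gamma_3-2\gamma_4Y .
\end{equation}
For the Seiberg--Witten curve, $t$ is a modular form that vanishes like
$q^{1/2}$, and the $\gamma_i$ are $t^2I_2,\,t^2I_4,\,t^2I_6,\,t\tI_4$, where
$I_2,I_4,I_6,\tI_4$ are the basic invariants of $W(D_4)$. The main observation
is that the cusp condition selects precisely the polynomials in these four
quantities. Every triality invariant is therefore a rational translation
invariant of the cubic, regular wherever the chosen point is simple. By triality
it does not depend on the choice of the point, and so it has no poles at all.

Several ingredients are taken from earlier work. The isomorphism we obtain is
Sakai's, and the idea of evaluating semiinvariants on the Seiberg--Witten curve
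is his. Lemma~\ref{lem:cusp} is an algebraic version of his criterion
\cite[Lemma~2.6]{Sakai}, and our last step, a comparison of coprime
denominators, resembles his use of $E_4$ and $E_6$. The expression
\eqref{eq:intro} is a rescaling of the classical versal deformation of the $D_4$
singularity (see \cite{KM}). That the Seiberg--Witten curve can be put in this
form is shown by Noguchi, Terashima and Yang \cite[Section~2]{NTY}, starting
from \cite[Section~17]{SW}. What we add is the use of this form, scaled so that
it persists at $t=0$, as one slice that controls both the translations and the
cusp. The statements we need from these papers are proved below. The proof
quotes only the basic invariants of $W(D_4)$, standard facts on theta constants,
and, as in \cite{Sakai}, the theorem of Roberts.

Section~\ref{sec:basic} gives the definitions and puts the cusp condition in
algebraic form. Section~\ref{sec:curve} identifies $\Rtri_{*,*}$ with the
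translation invariants of a plane cubic, and Section~\ref{sec:iso} restates this
in terms of binary forms. Section~\ref{sec:gen}, which is not part of the proof,
derives some other results of \cite{Sakai} from the theorem. The facts on theta
constants are listed in Appendix~\ref{app:theta}.

\section{Triality invariants and their cusp condition}\label{sec:basic}

\subsection{Definitions}

For $\tau$ in the upper half-plane $\bbH$ put $q^{1/2}=e^{\pi i\tau}$. The group
$W(D_4)$ acts on $\vecz=(z_1,\dots,z_4)\in\bbC^4$ by permutations and by even
numbers of sign changes. It is a normal subgroup of $W(F_4)$, with quotient
$S_3$ generated by two reflections $w_T,w_S$. The first changes the sign of
$z_4$. The second fixes $z_1+z_2$ and $z_3+z_4$, and exchanges $z_1-z_2$ with
$z_3-z_4$. Let $\cG\subset\SL_2(\bbZ)\times W(F_4)$ be generated by
$\Gamma(2)\times W(D_4)$ and
\[
\cT=\left(\begin{pmatrix}1&1\\0&1\end{pmatrix},w_T\right),\qquad
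\cS=\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix},w_S\right).
\]
This is the fiber product $\SL_2(\bbZ)\times_{S_3}W(F_4)$ of \cite{Sakai}.

\begin{dfn}[{\cite[Definition~2.1]{Sakai}}]\label{def:tri}
The space $\Rtri_{k,m}$ of $D_4$ triality invariants of weight $k$ and degree
$m$ consists of the holomorphic functions $\varphi$ on $\bbH\times\bbC^4$ such
that
\begin{enumerate}
\item[(i)] $\varphi$ is a homogeneous polynomial of degree $m$ in $\vecz$;
\item[(ii)] $\varphi\bigl(\frac{a\tau+b}{c\tau+d},w\vecz\bigr)
=(c\tau+d)^k\varphi(\tau,\vecz)$ for all
$\left(\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),w\right)\in\cG$;
\item[(iii)] $\lim_{q\to0}|\varphi(\tau,z_1,z_2,z_3,q^{-1/2}\Lambda)|<\infty$
for constant $\Lambda\in\bbC^*$.
\end{enumerate}
We set $\Rtri_{*,*}=\bigoplus_{k,m}\Rtri_{k,m}$.
\end{dfn}

\subsection{Triality}

Here we recall from \cite{SW,Sakai} how condition (ii) becomes invariance under
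permutations of indices; see also \cite[Section~3]{BLT}.

The ring of modular forms for $\Gamma(2)$ is
\[
B=\bbC[e_1,e_2,e_3]/(e_1+e_2+e_3),
\]
where the $e_i$ are the forms of weight two given in Appendix~\ref{app:theta}.
Apart from the automorphy factor, $\cT$ and $\cS$ permute them by the
transpositions $(23)$ and $(13)$. Throughout the paper we use the abbreviations
\[
t=e_2-e_3,\qquad p=(e_1-e_2)(e_1-e_3).
\]
Thus $B=\bbC[e_1,t]$. As $q\to0$ we have
\begin{equation}\label{eq:limits}
e_1\to\tfrac16,\qquad p\to\tfrac1{16},\qquad q^{-1/2}t\to4 .
\end{equation}

The ring of $W(D_4)$-invariant polynomials is freely generated by
$\tI_4=z_1z_2z_3z_4$ and the first three elementary symmetric functions
$I_2,I_4,I_6$ of $z_1^2,\dots,z_4^2$. To see the action of triality we use the
variables, familiar from \cite{AGT},
\[
(\mu_0,\mu_1,\mu_2,\mu_3)
=\tfrac14\bigl((z_1+z_2)^2,(z_1-z_2)^2,(z_3+z_4)^2,(z_3-z_4)^2\bigr).
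\]
The reflections $w_T$ and $w_S$ permute them by $(23)$ and $(13)$. Let $s_n$ be
their elementary symmetric functions, and for $\{i,j,l\}=\{1,2,3\}$ put
\[
K=2s_1,\qquad T_i=\tfrac13s_2-\mu_0\mu_i-\mu_j\mu_l,\qquad
N=\tfrac13s_1s_2-2s_3 .
\]
Then $T_1+T_2+T_3=0$. From $z_1^2+z_2^2=2(\mu_0+\mu_1)$, $z_1z_2=\mu_0-\mu_1$ and
the corresponding formulas for $z_3,z_4$ we obtain
\begin{equation}\label{eq:IT}
I_2=K,\qquad I_4=6T_1+\tfrac14K^2,\qquad I_6=4N+KT_1,\qquad \tI_4=T_3-T_2 .
\end{equation}
In particular $K,T_i,N$ agree with the polynomials so named in \cite{Sakai}.

Consider the polynomial ring
\[
P=B[I_2,I_4,I_6,\tI_4]=B[K,T_1,T_2,N],
\]
bigraded by weight and by degree in $\vecz$. Let $S_3$ act on $P$ by fixing
$K,N$ and permuting the indices of the $e_i$ and the $T_i$ simultaneously. By
what we have just seen, a homogeneous element of $P$ satisfies (ii) if and only
if it lies in $P^{S_3}$.

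\subsection{Cusp condition}

Put
\[
(J_1,J_2,J_3,J_4)=(t^2I_2,\ t^2I_4,\ t^2I_6,\ t\tI_4),\qquad
C=B[p^{-1}][J_1,J_2,J_3,J_4].
\]
The $J_i$ are algebraically independent over $B[p^{-1}]$, and $C$ is a bigraded
subring of $P[p^{-1}]$.

\begin{lem}\label{lem:cusp}
We have $\Rtri_{*,*}=P^{S_3}\cap C$.
\end{lem}

\begin{proof}
Set $z_4=q^{-1/2}\Lambda$ and let $q\to0$. By \eqref{eq:limits}, $tz_4$ tends to
$\lambda=4\Lambda\neq0$, so that $(J_1,\dots,J_4)$ tends to
\begin{equation}\label{eq:Jlim}
\bigl(\lambda^2,\ \ \lambda^2(z_1^2+z_2^2+z_3^2),\ \
\lambda^2(z_1^2z_2^2+z_1^2z_3^2+z_2^2z_3^2),\ \ \lambda z_1z_2z_3\bigr).
\end{equation}
Elements of $B[p^{-1}]$ have finite limits too. Hence all elements of $C$
satisfy (iii), and $P^{S_3}\cap C\subset\Rtri_{*,*}$.

Conversely, let $\varphi\in\Rtri_{k,m}$. Since $\varphi$ is
$W(D_4)$-invariant, we can write
\begin{equation}\label{eq:expand}
\varphi=\sum_\nu\chi_\nu(\tau)I^\nu
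=\sum_\nu\frac{\chi_\nu}{t^{\delta(\nu)}}\,J^\nu,\qquad
\delta(\nu)=2\nu_1+2\nu_2+2\nu_3+\nu_4 .
\end{equation}
Here $I^\nu=I_2^{\nu_1}I_4^{\nu_2}I_6^{\nu_3}\tI_4^{\nu_4}$ runs over the
monomials of degree $m$ in $\vecz$, say $r$ in number. The $\chi_\nu$ are
holomorphic and transform with weight $k$ under $\Gamma(2)$.

The last three entries of \eqref{eq:Jlim} are algebraically independent, and
$\nu_1$ is determined by $m,\nu_2,\nu_3,\nu_4$. The limits of the $J^\nu$ are
therefore linearly independent polynomials in $z_1,z_2,z_3$. Choose $r$ points
of $\bbC^3$ at which their values form an invertible matrix, and evaluate
\eqref{eq:expand} at these points. Condition (iii) and Cramer's rule show that
each $\chi_\nu/t^{\delta(\nu)}$ is bounded as $q\to0$.

In particular the $\chi_\nu$ are bounded at $i\infty$. By (ii) their linear span
is stable under the weight $k$ action of $\SL_2(\bbZ)$, so they are bounded at
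every cusp and lie in $B$. Thus $\varphi\in P^{S_3}$. Finally, $\chi_\nu$ is a
homogeneous polynomial in $e_1$ and $t$, where $e_1\to\frac16$ and $t\to0$. The
boundedness of $\chi_\nu/t^{\delta(\nu)}$ then means that $t^{\delta(\nu)}$
divides $\chi_\nu$ in $B$. By \eqref{eq:expand}, $\varphi\in C$.
\end{proof}

\section{Plane cubics and Seiberg--Witten curve}\label{sec:curve}

This section is purely algebraic. We show that the ring $C$ also arises from
translation invariants of plane cubics.

\subsection{Normal form}

Define $\alpha_0,\beta_0\in B$ by
\begin{equation}\label{eq:top}
4(x-e_1u)(x-e_2u)(x-e_3u)=4x^3-\alpha_0xu^2-\beta_0u^3 .
\end{equation}
By a \emph{cubic} over a $B$-algebra $\cO$ we mean a polynomial in $\cO[x,u]$
equal to \eqref{eq:top} plus terms of lower degree. The generic cubic is
\begin{equation}\label{eq:generic}
G=4x^3+hx^2-\sum_{i=0}^2\alpha_iu^{2-i}x-\sum_{j=0}^3\beta_ju^{3-j},
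\end{equation}
defined over the polynomial ring
\[
Q=B[h,\alpha_1,\alpha_2,\beta_1,\beta_2,\beta_3].
\]
Translations of the $(x,u)$-plane take cubics to cubics, and so act on $Q$ by
$B$-algebra automorphisms. Let $\Qtr$ be the ring of invariants. Invariance is a
polynomial identity in the translation parameters, so it continues to hold for
cubics and translations over any $\cO$. We let $S_3$ act on $Q$ by permuting the
$e_i$ and fixing the six other variables. This action fixes $G$ and commutes
with translations.

Over $B[p^{-1}]$ we can use the linear coordinates
\[
X=\frac{x-e_1u}{p},\qquad Y=2u+3e_1X .
\]
In these coordinates
\begin{equation}\label{eq:lines}
\begin{gathered}
x-e_1u=pX,\\
x-e_2u=\tfrac12(e_1-e_2)(Y+tX),\qquad
x-e_3u=\tfrac12(e_1-e_3)(Y-tX),
\end{gathered}
\end{equation}
so that \eqref{eq:top} equals $p^2(XY^2-t^2X^3)$.

\begin{lem}\label{lem:normal}
Every cubic over a $B[p^{-1}]$-algebra has exactly one translate of the form
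\begin{equation}\label{eq:normal}
p^2\bigl(XY^2-t^2X^3-\gamma_1X^2-\gamma_2X-\gamma_3-2\gamma_4Y\bigr).
\end{equation}
If $\gamma_i\in Q[p^{-1}]$ are the coefficients obtained from $G$, then
\[
\Qtr[p^{-1}]=B[p^{-1}][\gamma_1,\gamma_2,\gamma_3,\gamma_4].
\]
\end{lem}

\begin{proof}
A cubic has the form \eqref{eq:normal} exactly when the coefficients of $Y^2$
and $XY$ vanish. The translation $(X,Y)\mapsto(X+\xi,Y+\eta)$ adds $p^2\xi$ and
$2p^2\eta$ to these coefficients, which proves the first assertion. By
uniqueness the $\gamma_i$ are translation invariant. Conversely, an invariant
has the same value on $G$ as on its translate \eqref{eq:normal}, and is
therefore a polynomial in the $\gamma_i$ over $B[p^{-1}]$.
\end{proof}

\subsection{Seiberg--Witten curve and its normal form}

In the conventions of \cite{Sakai}, the curve of \cite{SW} is $y^2=F(x,u)$ with
\begin{equation}\label{eq:SW}
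F=4\bigl(W_1W_2W_3+AD-A^2N\bigr),
\end{equation}
where
\begin{gather*}
W_i=x-e_iu-\tfrac12e_i^2K,\qquad A=(e_1-e_2)(e_2-e_3)(e_3-e_1)=-pt,\\
D=(e_2-e_3)T_1W_1+(e_3-e_1)T_2W_2+(e_1-e_2)T_3W_3 .
\end{gather*}
We take \eqref{eq:SW} as the definition of a cubic $F$ over $P$. Both $A$ and
$D$ change sign under a transposition, so $F$ is $S_3$-invariant. Hence the
$B$-algebra homomorphism
\[
\rho:Q\to P,\qquad \rho(G)=F,
\]
which substitutes the coefficients of $F$ for those of $G$, is
$S_3$-equivariant.

\begin{lem}\label{lem:SW}
We have $\rho(\gamma_i)=J_i$ for $i=1,\dots,4$. Consequently $\rho$ induces an
isomorphism $\Qtr[p^{-1}]\to C$.
\end{lem}

\begin{proof}
The translation $(x,u)\mapsto(x+\frac14e_1^2K,\,u-\frac14e_1K)$ turns $W_i$ into
\[
x-e_iu+\tfrac14(e_1-e_i)(e_1+2e_i)K .
\]
Note that $e_1+2e_2=t$ and $e_1+2e_3=-t$, and put $Z=X+\frac12K$. By
\eqref{eq:lines}, after the translation we have
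\begin{gather*}
W_1=pX,\qquad W_2=\tfrac12(e_1-e_2)(Y+tZ),\qquad W_3=\tfrac12(e_1-e_3)(Y-tZ),\\
D=\tfrac12p\bigl((T_3-T_2)Y+tT_1(2X+Z)\bigr).
\end{gather*}
The translate of $F/p^2$ is therefore
\begin{align*}
&X(Y^2-t^2Z^2)-2t(T_3-T_2)Y-t^2T_1(6X+K)-4t^2N\\
&\qquad=XY^2-t^2\bigl(X^3+I_2X^2+I_4X+I_6\bigr)-2t\tI_4Y,
\end{align*}
where we used \eqref{eq:IT}. The uniqueness in Lemma~\ref{lem:normal} gives
$\rho(\gamma_i)=J_i$. So $\rho$ takes generators of the $B[p^{-1}]$-algebra
$\Qtr[p^{-1}]$ to algebraically independent generators of $C$, and is an
isomorphism between these rings.
\end{proof}

\subsection{Removal of denominators}

The three lemmas now combine to determine $\Rtri_{*,*}$.

\begin{thm}\label{thm:cubic}
The map $\rho$ restricts to an isomorphism $(\Qtr)^{S_3}\to\Rtri_{*,*}$.
\end{thm}

\begin{proof}
By equivariance and Lemma~\ref{lem:SW}, $\rho$ maps $(\Qtr)^{S_3}$ injectively
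into $P^{S_3}\cap C$. The latter ring is $\Rtri_{*,*}$ by Lemma~\ref{lem:cusp}.

Let $\varphi\in P^{S_3}\cap C$. By Lemma~\ref{lem:SW} there are $n\ge0$ and
$\Phi\in\Qtr$ with $p^n\varphi=\rho(\Phi)$. For $\sigma\in S_3$ we have
\[
\rho\bigl(\sigma(p)^n\,\Phi\bigr)=\sigma(p)^np^n\varphi
=\rho\bigl(p^n\,\sigma(\Phi)\bigr).
\]
Since $\rho$ is injective on $\Qtr$, it follows that
$\Phi/p^n=\sigma(\Phi)/\sigma(p)^n$. Write this fraction in lowest terms over the
polynomial ring $Q$. Its denominator divides the $n$th power of each of
\[
(e_1-e_2)(e_1-e_3),\qquad (e_2-e_1)(e_2-e_3),\qquad (e_3-e_1)(e_3-e_2).
\]
No irreducible polynomial divides all three, so $\Phi/p^n\in Q$. This element is
invariant under translations and under $S_3$, and its image is $\varphi$.
\end{proof}

\section{Binary forms and isomorphism}\label{sec:iso}

\subsection{Semiinvariants and covariants}

Write the elements of $V_2$ and $V_3$ as
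\[
f=\sum_{i=0}^2\alpha_iu^{2-i}v^i,\qquad g=\sum_{j=0}^3\beta_ju^{3-j}v^j .
\]
A \emph{covariant} is an $\SL_2(\bbC)$-invariant polynomial
$\Psi(\alpha_i,\beta_j;u,v)$, and its \emph{order} is its degree in $u,v$. A
\emph{semiinvariant} is a polynomial $\Phi(\alpha_i,\beta_j)$ invariant under the
group $U$ of substitutions $(u,v)\mapsto(u+\kappa v,v)$. Its order is defined by
giving $\alpha_i$ order $2-2i$ and $\beta_j$ order $3-2j$. In both cases
$d_a$ and $d_b$ denote the degrees in the $\alpha_i$ and in the $\beta_j$.

\begin{thm}[Roberts \cite{Roberts}]\label{thm:Roberts}
Setting $(u,v)=(1,0)$ defines a ring isomorphism
\[
\bbC[V_2\oplus V_3\oplus\bbC^2]^{\SL_2(\bbC)}\to\bbC[V_2\oplus V_3]^U
\]
that preserves $d_a$, $d_b$ and the order.
\end{thm}

\subsection{Isomorphism}

Take any translate of $F$, over the field of fractions of $P$, that has no term
in $x^2$, and write it as
\begin{equation}\label{eq:Weier}
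4x^3-\sum_{i=0}^2a_iu^{2-i}x-\sum_{j=0}^3b_ju^{3-j}.
\end{equation}

\begin{thm}\label{thm:iso}
The substitution $\Psi\mapsto\Psi(a_i,b_j;1,0)$ does not depend on the choice of
\eqref{eq:Weier}, and is an isomorphism
\[
\bbC[V_2\oplus V_3\oplus\bbC^2]^{\SL_2(\bbC)}\to\Rtri_{*,*}.
\]
The image of a covariant of degrees $(d_a,d_b)$ and order $\omega$ has degree and
weight
\[
m=2d_a+3d_b-\omega,\qquad k=4d_a+6d_b+m=3m+2\omega .
\]
\end{thm}

\begin{proof}
The symmetric functions $\alpha_0,\beta_0$ freely generate $B^{S_3}$. Hence
$Q^{S_3}$ is the polynomial ring in the eight coefficients of
$G=4x^3+hx^2-f(u,1)x-g(u,1)$. There is exactly one translation of $x$ that
removes $h$, namely $x\mapsto x-h/12$. Translations of $u$ commute with it, fix
$h$, and act on $f,g$ as $U$ does. Setting $h=0$ is therefore an isomorphism
\[
(\Qtr)^{S_3}\to\bbC[V_2\oplus V_3]^U .
\]
An element of $\Qtr$ has the same value on $F$ as on \eqref{eq:Weier}, so under
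this identification $\rho$ becomes $\Phi\mapsto\Phi(a_i,b_j)$. The first
assertion now follows from Theorems~\ref{thm:cubic} and~\ref{thm:Roberts}.

Give $x$ weight $4$ and degree $2$, and give $u$ weight $2$ and degree $2$. Then
$F$ is homogeneous of weight $12$ and degree $6$, and so is the form
\eqref{eq:Weier} obtained by translating $x$ alone. For this choice $a_i$ has
weight $4+2i$ and degree $2i$, while $b_j$ has weight $6+2j$ and degree $2j$.
Comparison with the orders of $\alpha_i$ and $\beta_j$ gives the formulas for $m$
and $k$.
\end{proof}

This proves Theorem~\ref{thm:main}. If the translate is normalized by $a_1=0$,
then $a_i,b_j$ are the functions used in \cite{Sakai}. Our map is thus the
explicit isomorphism of \cite[Theorems~4.15 and~4.16]{Sakai}, with the same
correspondence of gradings.

\section{Generators and ambient polynomial rings}\label{sec:gen}

The covariant ring has a classical minimal system of $15$ generators
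\cite[Section~140]{GY}, and Theorem~\ref{thm:iso} carries it to one for
$\Rtri_{*,*}$; the list is in \cite[Section~5]{Sakai}. For example, translating
$x$ alone gives
\[
a_0=\frac{E_4}{12},\qquad b_0=\frac{E_6}{216},\qquad
a_1=\frac32b_0K,\qquad b_1=\frac1{12}a_0^2K .
\]
The first transvectant of $f$ and $g$ is then sent to
$\frac16(2a_0b_1-3a_1b_0)=\Delta K/36$, where $\Delta=a_0^3-27b_0^2$, in
agreement with \cite{Sakai}. The trigrading of $\Rtri_{*,*}$ and the bound
$k\ge3m$ are also immediate from Theorem~\ref{thm:iso}.

The intersection formula on which the original proof is built can now be read
off from the isomorphism.

\begin{cor}[{\cite[Theorem~3.7]{Sakai}}]
Let $\cR$ and $\tilde\cR$ be the $\bbC$-algebras generated by the coefficients of
\eqref{eq:Weier} in the normalizations $a_1=0$ and $b_1=0$, respectively. Then
$\Rtri_{*,*}=\cR\cap\tilde\cR$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:iso} gives $\Rtri_{*,*}\subset\cR\cap\tilde\cR$. Use it to
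identify $\Rtri_{*,*}$ with $\Sigma=\bbC[V_2\oplus V_3]^U$. After the
substitution $u\mapsto u-\alpha_1v/(2\alpha_0)$, the coefficients of $f$ and $g$
are $U$-invariant and have powers of $\alpha_0$ as denominators. So
$\cR\subset\Sigma[\alpha_0^{-1}]$, and likewise
$\tilde\cR\subset\Sigma[\beta_0^{-1}]$. These two localizations intersect in
$\Sigma$, because $\alpha_0$ and $\beta_0$ are coprime in $\bbC[V_2\oplus V_3]$.
\end{proof}

The next statement was obtained in \cite{Sakai} by inspecting the $15$
generators. It can be proved without them.

\begin{cor}[{\cite[Proposition~5.4]{Sakai}}]
Let $L=\sum_ie_iT_i$ and $M=12\sum_ie_i^2T_i$. Then
$\Rtri_{*,*}\subset\bbC[E_4,E_6,K,L,M,N]$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cubic} it suffices to treat the coefficients of $F$. They
are $S_3$-invariant and at most linear in the $T_i$. Hence they are
$\bbC[K,N]$-linear combinations of elements of $B^{S_3}=\bbC[E_4,E_6]$ and of
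$S_3$-averages of elements $bT_1$ with $b\in B$. We may take $b$ symmetric in
$e_2,e_3$, and then it is a combination of $1,e_1,e_1^2$ over $B^{S_3}$. The
averages of $T_1$, $e_1T_1$, $e_1^2T_1$ are $0$, $L/3$, $M/36$.
\end{proof}

\appendix

\section{Theta constants}\label{app:theta}

We use the following classical facts about
\[
\vartheta_2=\sum_{n\in\bbZ}q^{(n+1/2)^2/2},\qquad
\vartheta_3=\sum_{n\in\bbZ}q^{n^2/2},\qquad
\vartheta_4=\sum_{n\in\bbZ}(-1)^nq^{n^2/2}.
\]
They satisfy $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, and the ring of modular
forms for $\Gamma(2)$ is the polynomial ring in $\vartheta_3^4,\vartheta_4^4$.
Under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ the triple
$(\vartheta_2^4,\vartheta_3^4,\vartheta_4^4)$ goes to
\[
(-\vartheta_2^4,\vartheta_4^4,\vartheta_3^4)\qquad\text{and}\qquad
-\tau^2(\vartheta_4^4,\vartheta_3^4,\vartheta_2^4),
\]
respectively. Consequently the triple
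\[
(e_1,e_2,e_3)=\tfrac1{12}\bigl(\vartheta_3^4+\vartheta_4^4,\ \
\vartheta_2^4-\vartheta_4^4,\ \ -\vartheta_2^4-\vartheta_3^4\bigr)
\]
goes to $(e_1,e_3,e_2)$ and $\tau^2(e_3,e_2,e_1)$. Moreover
$t=\frac14\vartheta_2^4$ and $p=\frac1{16}\vartheta_3^4\vartheta_4^4$, from which
\eqref{eq:limits} follows. The Eisenstein series $E_4,E_6$ are normalized to have
constant term $1$.

\end{document}
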